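\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ls}{\mathcal{L}^*}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Supersets of nowhere simple sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of Maass \cite{Maass}, the c.e.\ supersets of a
  coinfinite effectively nowhere simple set form, modulo finite sets,
  a copy of $\E^*$.  We show that the word ``effectively'' cannot be
  dropped.  Our method is to prescribe a generating set, in the sense
  of Cholak, Gerdes and Lange \cite{CGL}, for the c.e.\ sets disjoint
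  from the set being built.  The lattices of supersets of nowhere
  simple sets turn out to have infinitely many theories and a
  $\Sigma^1_1$-complete isomorphism problem.  In the other direction,
  we build a set whose lattice of supersets is isomorphic to $\E^*$
  although its complement is not semilow$_2$ and its orbit contains
  only high$_2$ sets.
\end{abstract}
\maketitle

\section{Introduction}

Let $\E$ be the lattice of computably enumerable (c.e.) sets, and let
$\E^*$ be its quotient by the finite sets.  For a c.e.\ set $A$, the
c.e.\ supersets of $A$ modulo finite sets form a lattice $\Ls(A)$.
Several classical properties of $A$, such as maximality and
hhsimplicity, say that $\Ls(A)$ is much poorer than $\E^*$.  A
longstanding problem concerns the opposite extreme.

\begin{question}\label{Q:main}
  For which c.e.\ sets $A$ is $\Ls(A)$ isomorphic to $\E^*$?
\end{question}

Soare \cite{Soare82} showed that every coinfinite low set has this
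property.  Maass \cite{Maass} then proved that there is an
\emph{effective} isomorphism exactly when $\overline{A}$ is infinite
and semilow$_{1.5}$.  Cholak \cite{Cholak95} obtained a $\Delta^0_3$
isomorphism when $\overline{A}$ is infinite and semilow$_2$ and $A$ has
the outer splitting property.  More recently, Cholak, Downey and
Greenberg \cite{CDG} found in $\Ls(A)$, for $A$ coinfinite and
low$_2$, hhsimple sets of all the kinds that occur in $\E^*$.  (The
notions we use are defined in \S\ref{S:background}.)

In each of these results $\overline{A}$ is semilow$_2$.  That
condition alone does not suffice, since maximal sets satisfy it.
However, maximal sets fail for a local reason: their complements have
no room for a copy of $\E^*$.  Shore's \emph{nowhere simple} sets
\cite{Shore} have no such defect.  A set $A$ is nowhere simple if,
whenever $V$ is c.e.\ and $V-A$ is infinite, $V-A$ has an infinite
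c.e.\ subset.  Then $\overline{A}$ is semilow$_2$, and every nonzero
element of $\Ls(A)$ bounds a direct factor isomorphic to $\E^*$.  These
sets are plentiful, as every c.e.\ set splits into two of them
\cite{Shore}.  If the infinite subset can be found effectively, then
$\overline{A}$ is semilow$_{1.5}$ and Maass's theorem applies (see also
Miller and Remmel \cite{MR}).  So the known results leave two
questions, and we have not found an answer to either in the
literature.

\begin{question}\label{Q:nws}
  Is $\Ls(A)\cong\E^*$ for every coinfinite nowhere simple set $A$?
\end{question}

\begin{question}\label{Q:nec}
  If $\Ls(A)\cong\E^*$, must $\overline{A}$ be semilow$_2$?  Must there
  be a $\Delta^0_3$ isomorphism?
\end{question}

We answer both negatively.  Theorem~\ref{T:nws} gives a nowhere simple
set $A$ such that $\Ls(A)$ and $\E^*$ are not even elementarily
equivalent.  It also shows that isomorphism of such lattices is as
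complicated as it could be.  Theorem~\ref{T:nec} gives a set $A$ with
$\Ls(A)\cong\E^*$ for which both parts of Question~\ref{Q:nec} fail.
Every set automorphic to this $A$ is high$_2$.  For comparison, Cholak
and Epstein conjectured that the sets covered by Cholak's theorem are
all automorphic to low$_2$ sets
\cite[Conjecture~5.8]{CholakSurvey}; see also \cite{CE}.  We do not
settle that conjecture, and we do not answer Question~\ref{Q:main} in
general.

Our approach comes from the work of Cholak, Gerdes and Lange \cite{CGL}
on $\D$-maximal sets.  They sort the c.e.\ sets $A$ into ten Types,
according to how the c.e.\ sets disjoint from $A$ can be generated.
They realize the harder Types by building a nonuniform list of disjoint
pieces, controlling each c.e.\ set outside finitely many pieces, and
running a known construction as a black box inside each piece.  They
apply this to orbits, and we apply it to $\Ls(A)$.  The Types locate
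the answer to Question~\ref{Q:nws} exactly: it is positive for Types
1, 2 and 3 and negative for Type 4.

In \S\ref{S:tools} we introduce a first order invariant that is
trivial in $\E^*$, and an operation of summing lattices along a tree.
The main theorems are derived in \S\ref{S:main} from two existence
results, which are proved in \S\ref{S:build} and \S\ref{S:sums}.  Open
questions appear in \S\ref{S:questions}.

\section{Background and definitions}\label{S:background}

Notation follows \cite{Soare87}.  When a c.e.\ set $A$ is fixed and $V$
is c.e., we write $[V]$ for the class of $V\cup A$ in $\Ls(A)$.  Thus
$[V]\le[V']$ iff $V-A\subseteq^* V'$.  All lattices are distributive
and have elements $0$ and $1$, possibly equal.  For $x$ in a lattice
$L$, we write $L\res x$ for the lattice of elements below $x$.

\subsection{Lowness notions}

\begin{definition}
  Let $A$ be c.e.  The set $\overline{A}$ is \emph{semilow$_{1.5}$} if
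  $\{e : W_e-A\text{ is infinite}\}$ is $\Pi^0_2$.  It is
  \emph{semilow$_2$} if this index set is computable from
  $\emptyset''$.
\end{definition}

An isomorphism from $\Ls(A)$ to $\E^*$ is $\Delta^0_3$ if
$\emptyset''$ computes it and its inverse on indices.  If there is such
an isomorphism, then $\overline{A}$ is semilow$_2$, because
$\emptyset''$ can decide whether the image of $[W_e]$ is finite.  The
complement of a nowhere simple set is also semilow$_2$, because the
statement ``$W_e-A$ is infinite'' and its negation are then both
$\Sigma^0_3$.

\begin{theorem}[Soare \cite{Soare82}, Maass \cite{Maass}]\label{T:Maass}
  If $A$ is c.e.\ and $\overline{A}$ is infinite and semilow$_{1.5}$,
  then $\Ls(A)\cong\E^*$.  In particular, this holds if $A$ is
  coinfinite and low.
\end{theorem}

The next result is needed only for the last clause of
Theorem~\ref{T:nec}.  A \emph{split} of $A$ is a c.e.\ set
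$S\subseteq A$ such that $A-S$ is c.e.  Two splits of $A$ are
\emph{equivalent} if their symmetric difference lies in a computable
subset of $A$.  If two splits are equivalent and one is computable,
then so is the other.

\begin{theorem}[Cholak and Harrington \cite{CH03}]\label{T:CH}
  Let $A$ be a noncomputable c.e.\ set, and let $\Phi$ be an
  automorphism of $\E$.  Given indices for a split $S$ of $A$ and for
  $A-S$, the oracle $\emptyset''$ can find a split of $\Phi(A)$
  equivalent to $\Phi(S)$.
\end{theorem}

\subsection{Generating sets for $\D(A)$}

Following Herrmann and Kummer \cite{HK}, let $\D(A)$ be the ideal of
c.e.\ supersets $V$ of $A$ such that $V-A$ is c.e.

\begin{definition}[Cholak, Gerdes and Lange \cite{CGL}]
  A family $\mathcal{G}$ of c.e.\ sets disjoint from $A$
  \emph{generates} $\D(A)$ if each c.e.\ set disjoint from $A$ is
  almost contained in a finite union of members of $\mathcal{G}$.
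  The sets of \emph{Types 1, 2 and 3} are those for which a finite
  family generates $\D(A)$.  A set has \emph{Type 4} if no finite
  family does, but some family of pairwise disjoint infinite computable
  sets does.
\end{definition}

Nowhere simplicity says that $\D(A)$ is dense in $\Ls(A)$.  This
density is effective when $\D(A)$ is finitely generated.

\begin{lemma}\label{L:lowtype}
  If $A$ is coinfinite, nowhere simple and of Type 1, 2 or 3, then
  $\Ls(A)\cong\E^*$.
\end{lemma}

\begin{proof}
  Let $D$ be the union of a finite generating set.  If $W_e-A$ is
  infinite, it has an infinite c.e.\ subset, and this subset is almost
  contained in $D$.  So $W_e-A$ is infinite iff $W_e\cap D$ is
  infinite.  Now apply Theorem~\ref{T:Maass}.
\end{proof}

\subsection{Two standard facts}

\begin{lemma}\label{L:comp}
  The complemented elements of $\Ls(A)$ are the elements $[R]$ with $R$
  computable.
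\end{lemma}

\begin{proof}
  Clearly $[R]$ has complement $[\overline{R}]$.  Suppose $[V]$ has
  complement $[V']$.  After a finite change, $V\cup V'\cup A=\omega$.
  By the reduction principle, there is a computable
  $R\subseteq V\cup A$ with $\overline{R}\subseteq V'\cup A$.  Since
  $(V\cap V')-A$ is finite, $[R]=[V]$.
\end{proof}

\begin{lemma}[Friedberg \cite{Friedberg}]\label{L:flow}
  Let $w_0,w_1,\ldots$ be a one-one computable enumeration of a
  noncomputable set $W$.  Let $X_0\subseteq X_1\subseteq\cdots$ be
  uniformly computable sets whose union contains $\overline{W}$.  Then
  $w_s\in X_s$ for infinitely many $s$.
\end{lemma}

\begin{proof}
  Otherwise the c.e.\ set $\bigcup_s(X_s-\{w_t:t<s\})$ is almost equal
  to $\overline{W}$.
\end{proof}

\section{Barren elements and sums}\label{S:tools}

\subsection{An invariant}

We look for a noncomplemented element $w$ with the following
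peculiarity.  Each $v\le w$ is trivial on all complemented parts of
$w$, once a single complemented part has been set aside.

\begin{definition}\label{D:barren}
  Let $L$ be a lattice.
  \begin{itemize}
  \item[(i)] An element $w$ is \emph{sparse} if, for every $v\le w$,
    there is a complemented $r\le w$ such that $v\wedge c$ is
    complemented for all complemented $c\le w$ with $c\wedge r=0$.
  \item[(ii)] An element is \emph{barren} if it is sparse and not
    complemented.
  \item[(iii)] A complemented element is \emph{tame} if there is no
    barren element below it.
  \end{itemize}
\end{definition}

These notions are first order.  Suppose $d$ is complemented.  Then an
element below $d$ is complemented in $L$ iff it is complemented in
$L\res d$.  Hence the tameness of $d$ depends only on the isomorphism
type of $L\res d$.

\begin{lemma}\label{L:ideal}
  The tame elements form an ideal in the boolean algebra of
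  complemented elements of $L$.
\end{lemma}

\begin{proof}
  If $w$ is sparse and $d$ is complemented, then $w\wedge d$ is sparse.
  Indeed, if $r$ works for $w$ and a given $v\le w\wedge d$, then
  $r\wedge d$ works for $w\wedge d$ and $v$.

  Now let $c$ and $d$ be complemented, let $d'$ be the complement of
  $d$, and suppose $w\le c\vee d$ is barren.  The elements
  $w\wedge d\le d$ and $w\wedge d'\le c$ are sparse.  Their join is
  $w$, so one of them is not complemented.  Thus $c$ and $d$ are not
  both tame.  Closure downward is clear.
\end{proof}

Let $\B(L)$ be the quotient of the complemented elements of $L$ by the
tame ones.  This boolean algebra is interpretable in $L$, uniformly and
without parameters, and $\B(L\times L')\cong\B(L)\times\B(L')$.

\begin{lemma}\label{L:Estar}
  There are no barren elements in $\E^*$.
\end{lemma}

\begin{proof}
  Let $W=\{w_0,w_1,\ldots\}$ be noncomputable.  As in Friedberg's
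  splitting theorem, we enumerate pairwise disjoint sets
  $Q_e\subseteq W\cap W_e$.  At stage $s$, look for the least
  $\langle e,n\rangle\le s$ such that $w_s\in W_{e,s}$, the set $Q_e$
  currently has exactly $n$ elements, and all of them are less than
  $w_s$.  If there is one, put $w_s$ into $Q_e$.

  Each $Q_e$ is enumerated in increasing order, so it is computable.
  Each pair $\langle e,n\rangle$ acts at most once.  By
  Lemma~\ref{L:flow}, it follows that $Q_e$ is infinite whenever
  $\overline{W}\subseteq W_e$.  Fix a noncomputable c.e.\ set $K$.  Let
  $V$ contain, for each $e$ and each $n\in K$, the $n$th element of
  $Q_e$ if it exists.  Then $V$ is a c.e.\ subset of $W$.

  Given a computable $R\subseteq W$, choose $e$ with
  $W_e=\overline{R}$.  Then $Q_e$ is an infinite computable subset of
  $W$ disjoint from $R$, and $V\cap Q_e$ is not computable.  So $V$
  shows that $W$ is not sparse.
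\end{proof}

\subsection{Sums along a tree}

A \emph{tree} is a nonempty subtree of $2^{<\omega}$ without dead ends.
The empty string is $\lambda$.

\begin{definition}
  Let $T$ be a tree, and let $L_\sigma$ be a lattice for each
  $\sigma\in T$.  The \emph{sum} $\bigoplus_T L_\sigma$ is the
  sublattice of $\prod_{\sigma\in T}L_\sigma$ consisting of those $f$
  for which there is an $n$ with the following property.  For each
  $\sigma\in T$ of length $n$, either $f(\rho)=0$ for all
  $\rho\succcurlyeq\sigma$ in $T$, or $f(\rho)=1$ for all such $\rho$.
\end{definition}

When $T=\{0^n:n\in\omega\}$, we write $\bigoplus_n L_n$.  This is the
lattice of sequences that are eventually $0$ or eventually $1$.

\begin{definition}\label{D:frame}
  A \emph{frame} for $A$ over $T$ is a family of elements
  $c_\sigma,r_\sigma\in\Ls(A)$, for $\sigma\in T$, such that:
  \begin{enumerate}
  \item\label{F1} $c_\lambda=1$, and $c_\sigma$ is the join of
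    $r_\sigma$ and the elements $c_{\sigma b}$ with $\sigma b\in T$,
    any two of which have meet $0$;
  \item\label{F2} if $|\sigma|=e+1$, then $c_\sigma\le[W_e]$ or
    $c_\sigma\wedge[W_e]=0$;
  \item\label{F3} each $\sigma\in T$ has an extension $\rho\in T$ with
    $r_\rho\ne0$.
  \end{enumerate}
\end{definition}

Over a single path, clause (\ref{F2}) is the dichotomy that defines
$\D$-maximality in \cite{CGL}, with the pieces $r_\sigma$ in place of
the generators of $\D(A)$.

\begin{lemma}\label{L:frame}
  Given a frame for $A$ over $T$, the map
  $x\mapsto(x\wedge r_\sigma)_{\sigma\in T}$ is an isomorphism from
  $\Ls(A)$ onto $\bigoplus_T(\Ls(A)\res r_\sigma)$.
\end{lemma}

\begin{proof}
  For each $n$, the elements $r_\sigma$ with $|\sigma|<n$ and
  $c_\sigma$ with $|\sigma|=n$ are pairwise disjoint and have join $1$.
  Say that $x$ is \emph{decided at $n$} if $c_\sigma\le x$ or
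  $c_\sigma\wedge x=0$ for each $\sigma$ of length $n$.  By (\ref{F2}),
  every $x$ is decided at all large $n$.  So the map takes values in
  the sum, and it is a homomorphism.

  Let $f$ belong to the sum, with witness $n$.  Then $f$ is the image
  of the join of the $f(\sigma)$ with $|\sigma|<n$ and those $c_\sigma$
  with $|\sigma|=n$ such that $f$ is constantly $1$ above $\sigma$.

  Finally, suppose that $x\wedge r_\rho\le y\wedge r_\rho$ for all
  $\rho$, and choose $n$ at which both $x$ and $y$ are decided.  Let
  $|\sigma|=n$.  If $c_\sigma\le x$ and $c_\sigma\wedge y=0$, then
  $r_\rho=0$ for all $\rho\succcurlyeq\sigma$, contrary to (\ref{F3}).
  Hence $x\wedge c_\sigma\le y\wedge c_\sigma$ for each such $\sigma$,
  and $x\le y$.
\end{proof}

The next lemma is implicit in Lachlan's proof that $\E^*$ has
$2^{\aleph_0}$ automorphisms (see \cite[Chapter~XV]{Soare87}).

\begin{lemma}\label{L:selfsum}
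  $\E^*\cong\bigoplus_n\E^*$.
\end{lemma}

\begin{proof}
  Let $C_0=\omega$.  Given an infinite computable $C_n$, choose an
  infinite computable $C_{n+1}\subseteq C_n$ such that $C_n-C_{n+1}$ is
  infinite and $C_{n+1}$ is contained in or disjoint from $W_n$.  The
  sets $C_n$ and $C_n-C_{n+1}$ give a frame for $\emptyset$.  Apply
  Lemma~\ref{L:frame}.
\end{proof}

\section{Both questions have negative answers}\label{S:main}

We can now state the two main theorems.

\begin{theorem}\label{T:nws}
  There is a nowhere simple set $A$ of Type 4 such that $\Ls(A)$ is not
  elementarily equivalent to $\E^*$.  Moreover:
  \begin{enumerate}
  \item\label{theories} The lattices of supersets of nowhere simple
    sets have infinitely many first order theories.
  \item\label{analytic} There is a nowhere simple set $A'$ such that
    \[
      \{e: W_e\text{ is nowhere simple and }\Ls(W_e)\cong\Ls(A')\}
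    \]
    is $\Sigma^1_1$-complete.
  \end{enumerate}
\end{theorem}

By Lemma~\ref{L:lowtype}, Type 4 is the least possible.  By
Theorem~\ref{T:Maass}, the set $A$ is not automorphic to any low set.

\begin{theorem}\label{T:nec}
  There is a simple set $A$ with $\Ls(A)\cong\E^*$ such that
  $\overline{A}$ is not semilow$_2$.  Hence no isomorphism from
  $\Ls(A)$ to $\E^*$ is $\Delta^0_3$.  Moreover, every set automorphic
  to $A$ is high$_2$.
\end{theorem}

The proofs rest on the following two results, which we establish in
\S\ref{S:build} and \S\ref{S:sums} respectively.

\begin{theorem}\label{T:barren}
  There is a nowhere simple set $A$ of Type 4 such that $\B(\Ls(A))$ is
  the two element boolean algebra.
\end{theorem}

\begin{theorem}\label{T:sum}
  Let $T$ be a computable tree, and let $(B_\sigma)_{\sigma\in T}$ be
  uniformly c.e.  Suppose each $\sigma\in T$ has an extension
  $\rho\in T$ with $B_\rho$ coinfinite.  From indices for these objects
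  we can effectively find a c.e.\ set $A$ for which there are c.e.\
  sets $C_\sigma$ and $R_\sigma$ such that:
  \begin{enumerate}
  \item the elements $[C_\sigma]$ and $[R_\sigma]$ form a frame for $A$
    over $T$;
  \item\label{blackbox} each $R_\sigma$ has a one-one computable
    enumeration $p_\sigma:\omega\to R_\sigma$ with
    $p_\sigma^{-1}(A)=B_\sigma$;
  \item\label{indices} $\emptyset''$ computes an index for $R_\sigma$
    from $\sigma$.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{L:transfer}
  In Theorem~\ref{T:sum}, $\Ls(A)\cong\bigoplus_T\Ls(B_\sigma)$.  If
  every $B_\sigma$ is nowhere simple, then so is $A$.  If every
  $B_\sigma$ is simple or cofinite, then $A$ is simple.
\end{lemma}

\begin{proof}
  The map $p_\sigma$ induces an isomorphism from $\Ls(B_\sigma)$ to
  $\Ls(A)\res[R_\sigma]$, so the first claim follows from
  Lemma~\ref{L:frame}.  In particular, $A$ is coinfinite.

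  Suppose $V$ is c.e.\ and $V-A$ is infinite.  By Lemma~\ref{L:frame},
  $[V]\wedge[R_\sigma]\ne0$ for some $\sigma$.  That is,
  $p_\sigma^{-1}(V)-B_\sigma$ is infinite.  If $B_\sigma$ is nowhere
  simple, this difference has an infinite c.e.\ subset, whose image
  under $p_\sigma$ lies in $V-A$.  If $B_\sigma$ is simple, then
  $p_\sigma^{-1}(V)$ meets $B_\sigma$, so $V$ meets $A$.
\end{proof}

\subsection{The proof of Theorem~\ref{T:nws}}

Let $A$ be as in Theorem~\ref{T:barren}, and let $L=\Ls(A)$.  Then $L$
has a barren element.  By Lemma~\ref{L:Estar}, $L$ is not elementarily
equivalent to $\E^*$.

The join of $k$ copies of $A$ is nowhere simple, and its lattice of
supersets is $L^k$.  Since $\B(L^k)$ has exactly $2^k$ elements,
(\ref{theories}) follows.

For (\ref{analytic}), we code boolean algebras into sums of copies of
$L$.  Given a tree $T$, let $\mathcal{A}_T=\bigoplus_T\{0,1\}$, viewed
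as a boolean algebra of subsets of $T$.  It contains all finite subsets
of $T$.  Its quotient by the finite sets is the algebra
$\operatorname{Clop}(T)$ of clopen subsets of the space of paths
through $T$.

\begin{lemma}\label{L:code}
  For trees $T$ and $T'$, we have $\bigoplus_T L\cong\bigoplus_{T'}L$
  iff $\operatorname{Clop}(T)\cong\operatorname{Clop}(T')$.
\end{lemma}

\begin{proof}
  ($\Rightarrow$) An element $f$ of $\bigoplus_T L$ is complemented iff
  all its values are.  For complemented $f$, let
  $h(f)=\{\sigma: f(\sigma)\text{ is not tame}\}$.  The tame elements
  of $L$ form a maximal ideal, so $h$ is a homomorphism onto
  $\mathcal{A}_T$.  If $h(f)\ne\emptyset$, then $f$ is not tame.  If
  $h(f)=\emptyset$, then $f$ never takes the value $1$, so it takes the
  value $0$ almost everywhere.  It is then a finite join of tame
  elements and is tame by Lemma~\ref{L:ideal}.  Thus
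  $\B(\bigoplus_T L)\cong\mathcal{A}_T$.  The quotient of
  $\mathcal{A}_T$ by the ideal generated by its atoms is
  $\operatorname{Clop}(T)$.

  ($\Leftarrow$) For $X\in\mathcal{A}_T$ and $X'\in\mathcal{A}_{T'}$,
  write $X\sim X'$ if both are finite and of the same size, or if both
  are infinite and the algebras below them are isomorphic modulo finite
  sets.  Then $T\sim T'$, and $\emptyset$ is related only to
  $\emptyset$.  Suppose $X\sim X'$ and $X=X_0\sqcup X_1$.  If one part
  is finite, match it with a subset of $X'$ of the same size.  If both
  are infinite, use the isomorphism to partition $X'$.  Either way we
  get $X'=X_0'\sqcup X_1'$ with $X_i\sim X_i'$.  The situation is
  symmetric, so $\mathcal{A}_T\cong\mathcal{A}_{T'}$ by Vaught's back
  and forth criterion (see \cite[\S5]{Koppelberg}).

  This isomorphism is induced by a bijection from $T$ to $T'$.  Now
  $\bigoplus_T L$ consists of the functions $T\to L$ that agree, off a
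  finite set, with the characteristic function of a member of
  $\mathcal{A}_T$.  So the same bijection induces an isomorphism of the
  sums.
\end{proof}

Let $S$ be $\Sigma^1_1$-complete.  There are a computable boolean
algebra $\mathcal{C}$ and uniformly computable boolean algebras
$\mathcal{C}_e$, all nontrivial, such that
$\mathcal{C}_e\cong\mathcal{C}$ iff $e\in S$ (see Goncharov and Knight
\cite{GK}).  From a nontrivial computable boolean algebra
$\{a_0,a_1,\ldots\}$ we obtain, uniformly, a computable tree $T$ with
$\operatorname{Clop}(T)$ isomorphic to it.  Namely, put $\sigma$ in $T$
if the meet of the $a_i$ with $\sigma(i)=1$ and the complements of the
$a_i$ with $\sigma(i)=0$ is nonzero.

Apply Theorem~\ref{T:sum} to the trees for $\mathcal{C}$ and
$\mathcal{C}_e$, with $B_\sigma=A$ for all $\sigma$.  This yields a set
$A'$ and uniformly c.e.\ sets $A_e$, all nowhere simple by
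Lemma~\ref{L:transfer}.  By Lemmas~\ref{L:transfer} and~\ref{L:code},
$\Ls(A_e)\cong\Ls(A')$ iff $e\in S$.  The index set in (\ref{analytic})
is clearly $\Sigma^1_1$, so the proof is complete.\hfill$\square$

\subsection{The proof of Theorem~\ref{T:nec}}

We fill each piece of a frame with either a copy of $\E^*$ or nothing.
The pattern of empty pieces will be complicated, but it will not affect
the isomorphism type of the sum.

\begin{lemma}\label{L:switch}
  For every $\Pi^0_3$ set $S$, there are uniformly c.e.\ sets $B_i$
  such that $B_i$ is low and simple if $i\in S$, and cofinite if
  $i\notin S$.
\end{lemma}

\begin{proof}
  Fix a computable $g$ such that $i\in S$ iff $W_{g(i,n)}$ is finite
  for all $n$.  We enumerate $B=B_i$.  Let $u(n,s)$ be the largest of
  the following numbers: the $n$th element of $\overline{B_s}$, and the
  numbers queried by the computations $\Phi_e^{B_s}(e)$, $e\le n$, that
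  halt within $s$ steps.  At stage $s$, each $n\le s$ acts as follows.
  If $W_{g(i,n)}$ has just received an element, put every $x$ with
  $u(n,s)<x\le s$ into $B$.  If $W_{n,s}$ is disjoint from $B_s$ and
  has an element above $u(n,s)$, put the least such element into $B$.

  Only numbers $m<n$ can cause an element $x\le u(n,s)$ to enter $B$ at
  stage $s$.  Suppose $W_{g(i,m)}$ is finite for all $m<n$.  Then these
  $m$ act finitely often.  Hence the $n$th element of $\overline{B_s}$
  settles, each computation $\Phi_e^{B_s}(e)$ with $e\le n$ is
  eventually preserved or eventually never halts, and $\lim_s u(n,s)$
  exists.  If $i\in S$, this holds for all $n$, so $B$ is coinfinite,
  low and simple.  If $n$ is least with $W_{g(i,n)}$ infinite, then $B$
  contains every number above $\lim_s u(n,s)$.
\end{proof}

Let $S$ be $\Pi^0_3$-complete, and apply Theorem~\ref{T:sum} to
$T=\{0^i:i\in\omega\}$ and the sets $B_i$ of Lemma~\ref{L:switch}.
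Write $R_i$ for $R_{0^i}$.  By Lemma~\ref{L:transfer}, the resulting
set $A$ is simple and $\Ls(A)\cong\bigoplus_i\Ls(B_i)$.  For
$i\notin S$, the lattice $\Ls(B_i)$ has one element and may be omitted
from the sum.  For the infinitely many $i\in S$, it is isomorphic to
$\E^*$ by Theorem~\ref{T:Maass}.  So $\Ls(A)\cong\E^*$ by
Lemma~\ref{L:selfsum}.

On the other hand, $R_i-A$ is infinite iff $i\in S$, and $\emptyset''$
finds an index for $R_i$.  Since $S\not\le_T\emptyset''$, the set
$\overline{A}$ is not semilow$_2$.

Finally, let $\Phi$ be an automorphism of $\E$, and let
$\hat{A}=\Phi(A)$.  Then $\hat{A}$ is simple.  We use the following
observation for both $A$ and $\hat A$.  If $X$ is simple and $R$ is
computable, then $R-X$ is infinite iff $R\cap X$ is noncomputable.

Given $i$, use $\emptyset''$ to find a computable $R$ with
$[R]=[R_i]$.  One exists by Lemma~\ref{L:comp}, and the condition on
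$R$ is $\Sigma^0_3$.  By Theorem~\ref{T:CH}, $\emptyset''$ finds a
split $\hat{S}$ of $\hat{A}$ equivalent to $\Phi(R\cap A)$.  By another
$\Sigma^0_3$ search, it finds a computable $\hat{R}$ such that
$\hat{R}\cap\hat{A}$ is equivalent to $\hat{S}$.  The search succeeds
because $\Phi(R)$ is such a set.  Now
\begin{align*}
  i\in S &\iff R\cap A\text{ is noncomputable}\\
         &\iff \hat{R}\cap\hat{A}\text{ is noncomputable}
           \iff \hat{R}-\hat{A}\text{ is infinite.}
\end{align*}
The last condition is $\Pi^0_2$ in $\hat{A}$.  Hence
$\emptyset'''\equiv_T S\le_T\hat{A}''$.\hfill$\square$

\medskip
Reading a set computable in the double jump off an orbit is an idea of
Cholak and Harrington \cite{CH02}.  The new point here is that the
coding leaves no trace in the isomorphism type of $\Ls(A)$.

\subsection{Questions}\label{S:questions}

Theorem~\ref{T:nws}~(\ref{analytic}) uses barren elements in an
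essential way, so it does not determine the complexity of being
isomorphic to $\E^*$ itself.

\begin{question}
  Is $\{e:\Ls(W_e)\cong\E^*\}$ arithmetical?
\end{question}

We also do not know whether barren elements are the only obstruction
for nowhere simple sets.

\begin{question}
  Suppose $A$ is coinfinite and nowhere simple, and $\Ls(A)$ has no
  barren element.  Is $\Ls(A)\cong\E^*$?
\end{question}

\section{Building a barren element}\label{S:build}

In this section we prove Theorem~\ref{T:barren}.

\subsection{Construction overview}

Fix a maximal set $M$.  We build $A\subseteq M$ so that $[M]$ is
barren.  The set $M-A$ is partitioned into computable \emph{pieces}
$P_q$, some of which are finite or empty.  Each index $q$ has a
\emph{level}, and there are finitely many indices of each level.  The
infinite pieces will generate $\D(A)$.

If we were building a major subset of $M$, as in Lachlan
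\cite{Lachlan}, then $A$ would almost contain every computable subset
of $M$.  Here each computable subset of $M$ is allowed to keep its
intersection with finitely many pieces out of $A$.  This leaves enough
room to make $A$ nowhere simple.  We choose the pieces so that each
c.e.\ set is trivial on almost all of them.

\subsection{Requirements}

For all $k$, we require the following.
\begin{itemize}
\item[$\mathcal{N}_k$:] Some piece of level $k$ is infinite.
\item[$\mathcal{M}_k$:] If $W_k\cup M=\omega$, then $W_k$ contains
  every piece of level at least $k$.
\item[$\mathcal{H}_k$:] Every piece of level at least $k$ is contained
  in $W_k$ or has finite intersection with $W_k$.
\item[$\mathcal{S}_k$:] If $W_k$ meets infinitely many pieces, then it
  contains an infinite piece.
\item[$\mathcal{G}_k$:] If $W_k\cap A=\emptyset$, then $W_k$ meets no
  piece of level greater than $k$.
\end{itemize}

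\subsection{Sufficiency of requirements}

Assume that $A\subseteq M$ is c.e., that the pieces are computable and
partition $M-A$, and that all the requirements hold.

\begin{lemma}\label{L:large}
  \emph{(i)} If $V$ is c.e.\ and $V-M$ is infinite, then $V$ contains
  $P_q$ for all but finitely many $q$.  \emph{(ii)} A computable set
  $R\subseteq^* M$ meets only finitely many pieces.
\end{lemma}

\begin{proof}
  (i) Since $M$ is maximal, there is a $k$ with $W_k=^*V$ and
  $W_k\cup M=\omega$.  Apply $\mathcal{M}_k$, noting that the finite
  set $W_k-V$ meets finitely many pieces.  (ii) Apply (i) to
  $\overline{R}$.
\end{proof}

\subsubsection{$A$ is nowhere simple}
Suppose $W_k-A$ is infinite.  If $W_k$ meets infinitely many pieces,
then $\mathcal{S}_k$ provides an infinite computable subset of $W_k-A$.
Otherwise $W_k-M$ is finite, by Lemma~\ref{L:large}~(i) and the
$\mathcal{N}$ requirements.  Then $W_k\cap P_q$ is infinite for some
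$q$, and this is a c.e.\ subset of $W_k-A$.

\subsubsection{$A$ has Type 4}
Suppose $W_k$ is disjoint from $A$.  By $\mathcal{G}_k$, it meets
finitely many pieces, so $W_k-M$ is finite as above.  Hence $W_k$ is
almost contained in a finite union of infinite pieces.  Thus the
infinite pieces generate $\D(A)$.  There are infinitely many of them,
so no c.e.\ set disjoint from $A$ almost contains them all.  Therefore
no finite family generates $\D(A)$.

\subsubsection{$[M]$ is barren}
By Lemma~\ref{L:comp}, a complemented element below $[M]$ has the form
$[R]$ with $R$ computable.  Since $A\subseteq M$, we have
$R\subseteq^* M$.  By Lemma~\ref{L:large}~(ii), $R$ meets finitely many
pieces.  So $R$ is disjoint from some infinite piece, and $[R]\ne[M]$.
Hence $[M]$ is not complemented.

Now let $v=[W_k]\le[M]$.  Let $F$ be the union of the pieces of level
less than $k$.  This is a computable subset of $M$, and we claim that
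$r=[F]$ is as required in Definition~\ref{D:barren}~(i).  Let
$c=[R]\le[M]$, where $R$ is computable and $c\wedge r=0$.  Then $R-A$
is almost contained in a union of finitely many pieces of level at
least $k$.  Let $G$ be the union of those among them that are contained
in $W_k$.  By $\mathcal{H}_k$, we have $v\wedge c=[R\cap G]$, which is
complemented.

\subsubsection{$\B(\Ls(A))$ has two elements}
We have just seen that $1$ is not tame.  Let $R$ be computable.  Since
$M$ is maximal, $R\subseteq^* M$ or $\overline{R}\subseteq^* M$.  So it
suffices to show that $[R]$ is tame when $R\subseteq^* M$.  In that
case $R-A=^*R\cap F$ for a finite union $F$ of pieces.  Thus
$\Ls(A)\res[R]$ is the lattice of c.e.\ subsets of the computable set
$R\cap F$ modulo finite sets.  This lattice has one element or is
isomorphic to $\E^*$, so $[R]$ is tame by Lemma~\ref{L:Estar}.

\subsection{The Construction}

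Let $m_0,m_1,\ldots$ be a one-one computable enumeration of $M$.  We
think of its elements as balls, which are kept in boxes or put into
$A$.  A \emph{box} is a pair $q=(e,\tau)$ with
$\tau\subseteq\{0,\ldots,e\}$, and its \emph{level} is $e$.  Order the
boxes effectively in type $\omega$, by increasing level.  Let
\[
  W_\tau=\bigcap_{i\in\tau}W_i,\qquad
  W_{\tau,s}=\bigcap_{i\in\tau}W_{i,s},\qquad
  I_e=\{i\le e: W_i\cup M=\omega\},
\]
where an empty intersection is $\omega$.  A stage $s$ is
\emph{$i$-expansionary} if the least number outside
$W_{i,s}\cup\{m_t:t<s\}$ is larger than it was at stage $s-1$.  There
are infinitely many such stages iff $W_i\cup M=\omega$.

Boxes acquire balls by picking them.  Let $n(q)$ be the number of balls
that $q$ has picked so far.  During stage $s$, a ball $x$ is
\emph{available} to $q=(e,\tau)$ if $x\in W_{\tau,s}$, if $x$ exceeds
every ball that $q$ has picked, and if one of the following holds:
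\begin{itemize}
\item[(a)] $x=m_s$, and $x$ has not yet been put in a box or in $A$;
\item[(b)] $x$ is in a box $(e,\tau')$ with $\tau'\subsetneq\tau$;
\item[(c)] $x$ is in a box whose level exceeds both $e$ and $n(q)$.
\end{itemize}
To \emph{empty} a box, remove all its balls and put them into $A$.
When $(e,\tau)$ \emph{picks} $x$, we move $x$ to $(e,\tau)$ and then
empty every box $(e,\tau')$ with $\tau'\subsetneq\tau$.

Stage $s$ has four steps.
\begin{enumerate}
\item The first box of level at most $s$ to which $m_s$ is available
  picks it.  If there is no such box, put $m_s$ into $A$.
\item In turn, each box of level at most $s$ picks the least ball
  available to it, if there is one.
\item For each $i\le s$ such that $s$ is $i$-expansionary, empty every
  box $(e,\tau)$ with $i\le e$ and $i\notin\tau$.
\item In turn, for each $k\le s$, check whether $W_{k,s}$ is disjoint
  from the current $A$ and has an element in a box of level greater
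  than $k$.  If so, remove the least such element from its box and put
  it into $A$.
\end{enumerate}

\subsubsection{The pieces}

A ball that changes boxes either moves to a lower level, or stays at
its level and moves to a larger $\tau$.  So every ball eventually
enters $A$ or stays in one box forever.  Let $P_q$ be the set of balls
that stay in $q$ forever.  These sets partition $M-A$, and
$P_{(e,\tau)}\subseteq W_\tau$.

Let $Y_q$ be the set of all balls ever picked by $q$.  They are picked
in increasing order, so $Y_q$ is a computable subset of $M$.  Call $q$
\emph{active} if $Y_q$ is infinite.  Call $q=(e,\tau)$ \emph{stable} if
$I_e\subseteq\tau$ and no box $(e,\tau')$ with $\tau'\supsetneq\tau$ is
active.

\begin{lemma}\label{L:stable}
  If $q$ is stable, then $P_q=^*Y_q$.  Otherwise $P_q=\emptyset$.  In
  particular, every piece is computable.
\end{lemma}

\begin{proof}
  A box that is not stable is emptied infinitely often.  Suppose
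  $q=(e,\tau)$ is stable.  Then it is emptied finitely often, and it
  loses finitely many balls through clause (b).  A box $q'$ can take a
  ball from $q$ through clause (c) only if its level is less than $e$
  and $n(q')<e$.  There are finitely many such boxes, and each does so
  at most $e$ times.  Finally, step (4) removes at most one ball from
  $q$ for each $k<e$, and none for $k\ge e$.
\end{proof}

\begin{lemma}\label{L:active}
  If $(e,\tau)$ is active and $I_e\subseteq\tau$, then $W_\tau$
  contains an infinite piece of level $e$.
\end{lemma}

\begin{proof}
  Choose a maximal $\tau'\supseteq\tau$ such that $(e,\tau')$ is
  active.  This box is stable, so Lemma~\ref{L:stable} applies.
\end{proof}

\subsubsection{Meeting $\mathcal{N}_k$}
Let $q=(k,I_k)$, and let $Y$ be the union of the sets $Y_{q'}$ for the
boxes $q'$ preceding $q$.  Then $Y$ is a computable subset of $M$, so
$\overline{M}\subseteq W_{I_k}-Y$.  By Lemma~\ref{L:flow}, there are
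infinitely many $s$ with $m_s\in W_{I_k,s}-Y$.  At such a stage, no box
preceding $q$ picks $m_s$.  If $q$ were not active, then $m_s$ would be
available to $q$ for all large such $s$, and $q$ would pick it.  So $q$
is active, and Lemma~\ref{L:active} gives $\mathcal{N}_k$.

\subsubsection{Meeting $\mathcal{M}_k$}
Suppose $W_k\cup M=\omega$ and $e\ge k$.  If $P_{(e,\tau)}$ is
nonempty, then $(e,\tau)$ is stable, so $k\in I_e\subseteq\tau$.  Hence
$P_{(e,\tau)}\subseteq W_k$.

\subsubsection{Meeting $\mathcal{H}_k$}
Let $q=(e,\tau)$ with $e\ge k$.  If $k\in\tau$, then
$P_q\subseteq W_k$.  Suppose $k\notin\tau$ and $P_q\cap W_k$ is
infinite.  Then $q$ is stable, so $q'=(e,\tau\cup\{k\})$ is not active.
Choose $x\in P_q\cap W_k$ larger than every element of $Y_{q'}$.  At
all large stages, $x$ is available to $q'$ by clause (b).  So $q'$
picks a ball at step (2) of all large stages, a contradiction.

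\subsubsection{Meeting $\mathcal{S}_k$}
Suppose $W_k$ meets infinitely many pieces, and let
$q=(k,I_k\cup\{k\})$.  By Lemma~\ref{L:active}, it is enough to show
that $q$ is active.  If it is not, we can choose a ball $x\in W_k$ that
exceeds every element of $Y_q$ and lies in a piece whose level exceeds
both $k$ and $|Y_q|$.  By the $\mathcal{M}$ requirements, $x\in W_i$
for all $i\in I_k$.  So $x$ is available to $q$ by clause (c) at all
large stages, which is again a contradiction.

\subsubsection{Meeting $\mathcal{G}_k$}
If $W_k$ meets a piece of level greater than $k$, then step (4) ensures
that $W_k$ meets $A$.  This completes the proof of
Theorem~\ref{T:barren}.\hfill$\square$

\section{Building sums}\label{S:sums}

It remains to prove Theorem~\ref{T:sum}.

\subsection{Construction overview}

We follow Lachlan's construction of hhsimple sets \cite{Lachlan}, with
infinite pieces in place of single numbers.  As in \cite[\S5]{CGL}, the
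pieces are built by the nodes of a tree of guesses, and a given
construction is run inside each piece.  A stream of balls arrives at
$\sigma$.  Some are kept to form $R_\sigma$, and the rest are divided
between the successors of $\sigma$.  Each successor decides
$W_{|\sigma|}$ on its share.  If that set contains infinitely many of
its surviving balls, all the other balls are put into $A$.

\subsection{The Construction}

A \emph{node} is a pair $(\sigma,\tau)$ with $\sigma\in T$ and
$\tau\in2^{|\sigma|}$.  One node \emph{extends} another if both
coordinates do, possibly improperly.  Each node has a list of balls,
initially empty, and a counter, initially $0$.

To \emph{reset} a node, put all balls on its list into $A$, erase the
list, and set the counter to $0$.  To \emph{deliver} a ball $x$ to
$(\sigma,\tau)$, read the value $n$ of its counter and increase the
counter by one.  If $n\equiv b+1\pmod 3$, where $b\in\{0,1\}$ and
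$\sigma b\in T$, then deliver $x$ to $(\sigma b,\tau0)$.  Otherwise
append $x$ to the list of $(\sigma,\tau)$.  This process halts because
only finitely many counters are nonzero.

A \emph{gate} is a pair $(\sigma b,\tau)$ with $\sigma b\in T$ and
$\tau\in2^{|\sigma|}$.  Fix a computable sequence in which every gate
occurs infinitely often.  Stage $s$ has three steps.
\begin{enumerate}
\item Deliver the ball $s$ to $(\lambda,\lambda)$.
\item Let $(\sigma b,\tau)$ be the $s$th gate in the sequence.  Look
  for a ball in $W_{|\sigma|,s}$ that is not yet in $A$ and is on the
  list of a node extending $(\sigma b,\tau0)$.  If there is one, let
  $x$ be the least.  Remove $x$ from its list, reset all nodes
  extending $(\sigma b,\tau0)$, and deliver $x$ to $(\sigma b,\tau1)$.
  We say that the gate \emph{pulls} $x$.
\item For each node $(\sigma,\tau)$ and each $n\in B_{\sigma,s}$, put
  the $n$th entry of the list of $(\sigma,\tau)$ into $A$, if there is
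  such an entry.  The entry stays on the list.
\end{enumerate}
A ball is never on two lists at once, and it is outside $A$ whenever it
is delivered.

\subsubsection{The true nodes}

Let $\tau_\lambda=\lambda$.  Let $\tau_{\sigma b}=\tau_\sigma1$ if the
gate $(\sigma b,\tau_\sigma)$ pulls infinitely often, and let
$\tau_{\sigma b}=\tau_\sigma0$ otherwise.  Write
$\alpha_\sigma=(\sigma,\tau_\sigma)$.

\begin{lemma}
  Each $\alpha_\sigma$ is reset finitely often and receives infinitely
  many deliveries.
\end{lemma}

\begin{proof}
  This is clear for $\sigma=\lambda$.  Assume it for $\sigma$.  If
  $\tau_{\sigma b}=\tau_\sigma1$, then $\alpha_{\sigma b}$ is reset
  exactly when $\alpha_\sigma$ is, and it receives a delivery at each
  pull by $(\sigma b,\tau_\sigma)$.  If $\tau_{\sigma b}=\tau_\sigma0$,
  then $\alpha_{\sigma b}$ is reset only when $\alpha_\sigma$ is reset
  or that gate pulls, which happens finitely often.  It eventually
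  receives every third ball delivered to $\alpha_\sigma$.
\end{proof}

Let $C_\sigma$ be the set of balls delivered to $\alpha_\sigma$ after
its last reset, or at any time if it is never reset.  Let $R_\sigma$
consist of those that are appended to its list.  Both sets are c.e.\
and infinite.  The oracle $\emptyset''$ computes $\tau_\sigma$ and the
stage of the last reset, so clause (\ref{indices}) of
Theorem~\ref{T:sum} holds.

A pull can take a ball from the list of $\alpha_\sigma$, or take a ball
away from the nodes extending $\alpha_\sigma$, only by resetting
$\alpha_\sigma$.  Hence a ball in $C_\sigma-A$ remains forever on lists
of nodes extending $\alpha_\sigma$.  Also, after the last reset, the
list of $\alpha_\sigma$ only grows, and its entries enter $A$ only
through step (3).  Letting $p_\sigma(n)$ be its $n$th entry, we obtain
clause (\ref{blackbox}).

\subsubsection{The frame}

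We check the three clauses of Definition~\ref{D:frame}.  Clause
(\ref{F3}) follows from the hypothesis on the sets $B_\rho$.  Clearly
$C_\lambda=\omega$.  The set $C_\sigma$ is the disjoint union of
$R_\sigma$ and the sets $X_b$, for $\sigma b\in T$, where $X_b$
consists of the balls of $C_\sigma$ that $\alpha_\sigma$ passes to
$(\sigma b,\tau_\sigma0)$.  A reset of $\alpha_\sigma$ resets all nodes
extending it, so $C_{\sigma b}\subseteq X_b$.  It remains to show that
$X_b-A\subseteq^* C_{\sigma b}$ and that $C_{\sigma b}$ decides
$W_{|\sigma|}$.

Suppose first that the gate $(\sigma b,\tau_\sigma)$ pulls finitely
often.  Then almost all of $X_b$ is delivered to $\alpha_{\sigma b}$
after its last reset, so $X_b=^*C_{\sigma b}$.  A ball in
$(C_{\sigma b}\cap W_{|\sigma|})-A$ would cause another pull, and hence
another reset.  So $[C_{\sigma b}]\wedge[W_{|\sigma|}]=0$.

Suppose instead that the gate pulls infinitely often.  Let
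$x\in X_b-A$, and consider the first pull by this gate after $x$ is
passed to $(\sigma b,\tau_\sigma0)$.  At that moment $x$ is on the list
of a node extending $(\sigma b,\tau_\sigma0)$.  Since $x\notin A$, it
must be the ball that is pulled, so $x\in C_{\sigma b}$.  Moreover,
$\alpha_{\sigma b}$ receives only balls pulled by this gate.  Hence
$C_{\sigma b}\subseteq W_{|\sigma|}$.

In both cases clauses (\ref{F1}) and (\ref{F2}) hold, and
Theorem~\ref{T:sum} is proved.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Cholak95} P.~Cholak, \emph{Automorphisms of the lattice of
    recursively enumerable sets}, Mem. Amer. Math. Soc. \textbf{113}
  (1995), no.~541.

\bibitem{CholakSurvey} P.~Cholak, \emph{Some recent research directions
    in the computably enumerable sets}, in: The Incomputable, Springer,
  2017; arXiv:1312.5979.

\bibitem{CDG} P.~Cholak, R.~Downey and N.~Greenberg, \emph{Low$_2$
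    computably enumerable sets have hyperhypersimple supersets},
  arXiv:2412.01939.

\bibitem{CE} P.~Cholak and R.~Epstein, \emph{Computably enumerable sets
    that are automorphic to low sets}, arXiv:1510.04199.

\bibitem{CGL} P.~Cholak, P.~Gerdes and K.~Lange,
  \emph{$\mathcal{D}$-maximal sets}, J. Symb. Log. \textbf{80} (2015),
  1182--1210; arXiv:1401.1266.

\bibitem{CH02} P.~Cholak and L.~Harrington, \emph{On the definability
    of the double jump in the computably enumerable sets}, J. Math.
  Log. \textbf{2} (2002), 261--296.

\bibitem{CH03} P.~Cholak and L.~Harrington, \emph{Isomorphisms of
    splits of computably enumerable sets}, J. Symbolic Logic
  \textbf{68} (2003), 1044--1064.

\bibitem{Friedberg} R.~M. Friedberg, \emph{Three theorems on recursive
    enumeration}, J. Symbolic Logic \textbf{23} (1958), 309--316.

\bibitem{GK} S.~S. Goncharov and J.~F. Knight, \emph{Computable
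    structure and non-structure theorems}, Algebra and Logic
  \textbf{41} (2002), 351--373.

\bibitem{HK} E.~Herrmann and M.~Kummer, \emph{Diagonals and
    $\mathcal{D}$-maximal sets}, J. Symbolic Logic \textbf{59} (1994),
  60--72.

\bibitem{Koppelberg} S.~Koppelberg, \emph{Handbook of Boolean
    Algebras}, Vol.~1, North-Holland, 1989.

\bibitem{Lachlan} A.~H. Lachlan, \emph{On the lattice of recursively
    enumerable sets}, Trans. Amer. Math. Soc. \textbf{130} (1968),
  1--37.

\bibitem{Maass} W.~Maass, \emph{Characterization of recursively
    enumerable sets with supersets effectively isomorphic to all
    recursively enumerable sets}, Trans. Amer. Math. Soc. \textbf{279}
  (1983), 311--336.

\bibitem{MR} D.~Miller and J.~B. Remmel, \emph{Effectively nowhere
    simple sets}, J. Symbolic Logic \textbf{49} (1984), 129--136.

\bibitem{Shore} R.~A. Shore, \emph{Nowhere simple sets and the lattice
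    of recursively enumerable sets}, J. Symbolic Logic \textbf{43}
  (1978), 322--330.

\bibitem{Soare82} R.~I. Soare, \emph{Automorphisms of the lattice of
    recursively enumerable sets. Part II: Low sets}, Ann. Math. Logic
  \textbf{22} (1982), 69--107.

\bibitem{Soare87} R.~I. Soare, \emph{Recursively Enumerable Sets and
    Degrees}, Springer, 1987.

\end{thebibliography}

\end{document}
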